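\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bd}{\partial}

\title{Faster Algorithms for the $L_1$ Geodesic Diameter\\ and Center of a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polygonal domain with $n$ vertices and $h\ge 1$ holes, we compute its $L_1$ geodesic diameter in $O((nh+h^3)\log^{O(1)}n)$ expected time and an $L_1$ geodesic center in $O((n^3+n^2h^2)\log^2 n)$ expected time. The best previous bounds, due to Bae, Korman, Mitchell, Okamoto, Polishchuk, and Wang, are $O(n^2+h^4)$ and $O((n^4+n^2h^4)\alpha(n))$. The worst-case exponents thus drop from $4$ to $3$ and from $6$ to $4$, and both bounds improve by a polynomial factor for every $h$. The algorithms rest on restrictions that planarity places on the distance functions of different sources.
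\end{abstract}

\section{Introduction}

Let $\calP$ be a \emph{polygonal domain}, that is, a closed polygon with $h$ polygonal holes, and let $n$ be its number of vertices. The \emph{geodesic distance} $d(s,t)$ is the minimum length of a path from $s$ to $t$ in $\calP$. Put $R(s)=\max_{t\in\calP}d(s,t)$, and call any $t$ attaining this maximum a \emph{farthest point} of $s$. The \emph{geodesic diameter} of $\calP$ is the maximum of $R$, and a \emph{geodesic center} is a point minimizing $R$. Length may be measured in the Euclidean or in the $L_1$ metric.

For simple polygons, both Euclidean problems can be solved in linear time~\cite{HSu,Ahn}. Holes make them much harder. Bae, Korman, and Okamoto~\cite{BKO} computed the Euclidean diameter in $O(n^{7.73})$ time, a bound since lowered to $O(n^{7.4+\epsilon})$ (see~\cite{W26}), and Wang~\cite{W18} computed a Euclidean center in $O(n^{11}\log n)$ time. Recent work treats variants restricted to the boundary~\cite{W26} and approximation~\cite{GKL}.

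In the $L_1$ metric, simple polygons again admit linear-time algorithms~\cite{BKOW}, so we assume $h\ge1$. For this case, Bae, Korman, Mitchell, Okamoto, Polishchuk, and Wang~\cite{Bae} computed the diameter in $O(n^2+h^4)$ time and a center in $O((n^4+n^2h^4)\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function. To our knowledge, these bounds have not been improved. The fast diameter algorithms for planar graphs~\cite{GKMSW,ZP} consider only vertices, and the algorithm of~\cite{CGK} only vertices and points on edges, whereas both points realizing the diameter of $\calP$ may lie inside two-dimensional cells.

In this paper, we compute the $L_1$ diameter in $\tO(nh+h^3)$ time, where $\tO$ hides factors polylogarithmic in $n$, and an $L_1$ center in $O((n^3+n^2h^2)\log^2n)$ time. Up to logarithms, we gain a factor of at least $\sqrt n$ for the diameter and at least $n$ for the center, whatever the value of $h$. Unlike the algorithms of~\cite{Bae}, ours are randomized: the output is always exact, and the time bounds hold in expectation.

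We follow Bae et al.\ in decomposing $\calP$ into cells such that $d$ has constant complexity on each pair of cells. Their diameter algorithm examines all pairs, and their center algorithm builds an upper envelope over every cell. We avoid both costs. For the diameter, we show that the points far from a cell are described by two ``geodesic ellipses.'' In the relevant part of $\calP$ these have only $O(h)$ edges, although that part may have $\Theta(h^2)$ cells. For the center, we test a cell by covering it with two families of polygons. One has $O(h^2)$ members but a union of linear complexity, and the other has only $O(n)$ members.

\subsection{Preliminaries}

All distances are $L_1$ distances, and $|st|$ denotes the $L_1$ length of the segment $st$. A path from $s$ to $t$ has length $|st|$ exactly when it is \emph{monotone} in both coordinates. As in~\cite{Bae}, we assume that the vertices of $\calP$ have distinct $x$-coordinates and distinct $y$-coordinates. A segment is \emph{slanted} if it is not axis-parallel, and \emph{diagonal} if its slope is $\pm1$. We work on the real RAM and use the following known results.

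\begin{fact}[\cite{CIW}]\label{f:query}
For any fixed $\epsilon>0$, after $\tO(n+h^{2+\epsilon})$ preprocessing time, $d(s,t)$ can be computed in $O(\log n)$ time for any $s,t\in\calP$.
\end{fact}

\begin{fact}[range trees; see \cite{BCKO}]\label{f:range}
A set of $m$ weighted points in fixed dimension can be preprocessed in $O(m\log^{O(1)}m)$ time so that a heaviest point in a query box can be found in $\log^{O(1)}m$ time, and all $k$ points in it reported in $O(k)$ additional time.
\end{fact}

\begin{fact}[see \cite{Chan}]\label{f:random}
Suppose that each of $m$ numbers can be computed in time $T$, and that one can decide in time $D$ whether it exceeds a given value. Then scanning the numbers in random order finds their maximum in $O(mD+T\log m)$ expected time. The symmetric statement holds for the minimum.
\end{fact}

\begin{fact}[\cite{EGS}]\label{f:env}
The upper envelope of $m$ triangles in $\mathbb{R}^3$ can be computed in $O(m^2\alpha(m))$ time.
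\end{fact}

\begin{fact}[\cite{Tutte}]\label{f:k33}
In every drawing of $K_{3,3}$ in the plane, some two edges without a common endpoint meet.
\end{fact}

Section~\ref{sec:cells} constructs the decomposition and locates the farthest points. Section~\ref{sec:planar} collects the consequences of planarity, and Section~\ref{sec:alg} gives the two algorithms.

\section{The Chord Graphs and the Cell Decomposition}\label{sec:cells}

In this section, we describe $d$ by means of two graphs and derive a decomposition of all of $\calP$ into $O(n+h^2)$ cells. For a simple rectilinear polygon, the two graphs are the trees used in~\cite{BCE}. Pruning them plays the role of the corridor structure~\cite{KMM}.

\subsection{The Chord Graphs}

A \emph{chord} is a maximal vertical or horizontal segment in $\calP$. Contracting every vertical chord to a point gives a graph $\Gamma_x$ and a homotopy equivalence $\pi_x\colon\calP\to\Gamma_x$. The nodes are the chords through vertices of $\calP$, and have degree at most three. Each edge corresponds to a trapezoid of the vertical decomposition, and its length is the width of that trapezoid. Horizontal chords define $\Gamma_y$ and $\pi_y$ in the same way. We refer to $\pi_x(A)$ and $\pi_y(A)$ as the \emph{images} of a set $A$.

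A homotopy class $\gamma$ of paths from $s$ to $t$ determines a unique walk without backtracking in $\Gamma_x$, its \emph{$x$-walk}, and likewise a \emph{$y$-walk}. Let $X_\gamma$ and $Y_\gamma$ be their lengths. The \emph{taut path} of $\gamma$ is the Euclidean shortest path in $\gamma$. The next lemma is a form of the known fact that taut paths also minimize $L_1$ length~\cite{HSn}.

\begin{lemma}\label{l:class}
The taut path of $\gamma$ projects to the two walks of $\gamma$, and $d(s,t)=\min_\gamma(X_\gamma+Y_\gamma)$. Both walks of an \emph{optimal} class, one that attains the minimum, are simple paths.
\end{lemma}
\begin{proof}
The length of a path is the sum of the lengths of its two projections, so every path in $\gamma$ has length at least $X_\gamma+Y_\gamma$. If a projection backtracks, then the path leaves some chord and returns to it within one trapezoid, and it can be shortcut along that chord within its class. This cannot happen to the taut path. Finally, an axis-parallel segment in $\calP$ is the only shortest path between its endpoints, so a shortest path meets each chord in a connected set.
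\end{proof}

Repeatedly deleting leaves reduces each graph to its \emph{core}, from which the deleted parts hang as trees. Each core has $2h-2$ nodes of degree three, called \emph{branching nodes}. Once a walk without backtracking moves away from the core, it must keep doing so.

\subsection{The Cell-to-Cell Distance Functions}

The image $\pi_x(\sigma)$ of a closed convex set $\sigma\subset\calP$ is an arc parametrized by $x$, and similarly for $y$. Call such an arc \emph{plain} if no branching node lies in its interior and the distance to the core is either zero or strictly monotone along it. By the last remark, an arc with no branching node in its interior splits into at most three plain arcs.

A \emph{cell} is a closed convex subset of $\calP$ with two plain images that is a point, an axis-parallel segment, or a polygon of constant size whose slanted sides lie on $\bd\calP$. Cutting a cell by an axis-parallel line gives cells. Let $c_0,c_1,c_2,c_3$ be the southwest, southeast, northeast, and northwest vertices of the bounding box of a cell $\sigma$. Those that belong to $\sigma$ are its \emph{corners}. For each corner, put
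\[
 f_i(t)=d(c_i,t),\qquad d_i(s,t)=|sc_i|+f_i(t),
\]
and let $f_i=d_i=+\infty$ if $c_i\notin\sigma$.

A point $t$ is \emph{aligned} with $\sigma$ if one of its images is interior to the corresponding image of $\sigma$. The \emph{foot} of a point $a$ of a chord graph on a plain arc $J$ is the first point of $J$, if any, on the shortest path from $a$ to the core. The following lemma extends~\cite[Lemma~1]{Bae} to our cells.

\begin{lemma}\label{l:corner}
Let $\sigma$ be a cell, $s\in\sigma$, and $t\in\calP$.
\begin{enumerate}
\item[(a)] If $t$ is aligned with $\sigma$, then $d(s,t)=|st|$.
\item[(b)] If neither image of $t$ has a foot interior to the corresponding image of $\sigma$, then $d(s,t)=\min_i d_i(s,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The claim is clear if $t\in\sigma$. Otherwise, by symmetry, a vertical segment in $\calP$ descends from $t$ to a point $z\in\bd\sigma$ whose $x$-coordinate is not extreme in $\sigma$. The slanted sides of $\sigma$ are on $\bd\calP$, so $z$ is a highest point of $\sigma$. Hence the path from $s$ through $z$ to $t$ is monotone.

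(b) Let $J=\pi_x(\sigma)$, and let $s$ vary in $\sigma$ with the class $\gamma$ fixed. Then $X_\gamma$ is the distance from a point on a lift of $J$ to a fixed point in the universal cover of $\Gamma_x$, which is a tree. It is therefore linear in $x$ with slope $\pm1$, unless the $x$-walk from some interior point $z$ of $J$ does not start along $J$. Since $J$ is plain, any other direction at $z$ leads away from the core, so $z$ would be the foot of $\pi_x(t)$. The same holds for $y$. Thus $X_\gamma+Y_\gamma$ is linear on $\sigma$ with gradient $(\pm1,\pm1)$.

Let $\gamma$ be optimal at $s$, say with gradient $(-1,-1)$. If $c_2\notin\sigma$, then $\sigma$ has a slanted side facing northeast. The taut path of $\gamma$ from an interior point of that side starts neither leftward nor downward, so it leaves $\calP$, which is absurd. Hence $c_2\in\sigma$, and linearity gives $d(s,t)\ge|sc_2|+f_2(t)$. The triangle inequality gives $d\le d_i$ for all $i$.
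\end{proof}

\begin{lemma}\label{l:pair}
After $\tO(n+h^3)$ preprocessing time, the restriction of $d$ to $\sigma\times\tau$ can be computed in $O(\log n)$ time for any two cells $\sigma,\tau$. It is piecewise linear with $O(1)$ pieces.
\end{lemma}
\begin{proof}
Let $J=\pi_x(\sigma)$ and $J'=\pi_x(\tau)$. Cut each arc at the feet of the endpoints of the other, found by point location and lowest common ancestor queries. If $a\in J'$ has a foot $z\ne a$ on $J$, then $z$ is also the foot of the endpoint of $J'$ farther from the core, so it is a cut point. All other feet lie in $J\cap J'$. A component of $J\cap J'$ ends where one of the arcs ends or where they merge in a hanging tree. Such a point is a cut point or an endpoint of each arc, and the component has no cut point in its interior. Hence two resulting subarcs either coincide, or no point of one has a foot interior to the other.

Do the same for $y$, and cut $\sigma$ and $\tau$ along the corresponding lines. For each of the $O(1)$ pairs of subcells, either Lemma~\ref{l:corner}(a) and continuity give $d(s,t)=|st|$, or two applications of Lemma~\ref{l:corner}(b) give
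\[ d(s,t)=\min_{c,c'}\bigl(|sc|+d(c,c')+|c't|\bigr), \]
where $c,c'$ range over the corners of the two subcells. Fact~\ref{f:query} supplies the values $d(c,c')$.
\end{proof}

\subsection{The Decomposition}

Call a chord \emph{special} if it is a branching node, a vertical chord through the leftmost or rightmost vertex of a hole, or a horizontal chord through the highest or lowest vertex of a hole. The $O(h)$ special chords cut $\calP$ into \emph{faces}. A face is \emph{outer} if it has an edge on $\bd\calP$, and \emph{inner} otherwise. There are $O(h)$ outer faces, with $O(n)$ vertices in total. The $O(h^2)$ inner faces are rectangles, because maximal chords create no reflex angles. A \emph{door} is a maximal segment of the boundary of an outer face that lies on a special chord.

Every outer face is a simple polygon with at most four doors. Indeed, all special nodes of $\Gamma_x$ lie in the core, and every cycle contains at least two of them, given by the leftmost and rightmost vertices of the holes it surrounds. So the vertical special chords cut $\calP$ into simple polygons, each with at most two sides on such chords. Cutting these by horizontal chords leaves at most one segment of each such side in each face. Horizontal doors are counted symmetrically.

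Split each outer face into trapezoids by its vertical decomposition. Neither these trapezoids nor the inner faces have a branching node in the interior of an image, so each can be cut into at most nine cells. We obtain, in $\tO(n+h^2)$ time, a decomposition $\calD$ of $\calP$ into $O(n+h^2)$ cells, of which $O(n)$ lie in outer faces. Likewise, each door splits into at most three cells.

Let $B$ be the union of $\bd\calP$ and the doors. Let $\Omega$ be the union of those cells of $\calD$ that lie in inner faces and have both images in the cores. For a cell $\sigma$ other than a point, let $\Omega_\sigma$ be obtained from $\Omega$ by removing the closure of the set of points aligned with $\sigma$, and taking the closure of what remains. By Lemma~\ref{l:corner}(b) and continuity,
\begin{equation}\label{eq:min}
 d(s,t)=\min_i d_i(s,t)\qquad\text{for all } s\in\sigma,\ t\in\Omega_\sigma .
\end{equation}

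The boundary of $\Omega_\sigma$ consists of $O(h)$ axis-parallel segments, each within one cell. To see this, take a vertical boundary segment within an inner face and not on a door, and extend it to the top chord of that face. It arrives either where the image of that chord enters or leaves the core of $\Gamma_x$, or at an extreme $x$-coordinate of $\sigma$. Each chord has at most four such points. Horizontal segments are counted symmetrically.

We can compute $\Omega_\sigma$ in $\tO(h)$ time by cutting $\Omega$ along the four lines of the bounding box of $\sigma$. Since the images of $\sigma$ are plain, each resulting open connected region is entirely aligned or entirely unaligned, so it suffices to test one of its points.

\subsection{Locating the Farthest Points}

The next lemma takes the place of the lemma on bays and canals in~\cite{Bae}.

\begin{lemma}\label{l:far}
Let $\sigma$ be a cell other than a point, and let $s\in\sigma$. Then some farthest point of $s$ lies in $B$, or all farthest points of $s$ lie in the interior of $\Omega_\sigma$.
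\end{lemma}
\begin{proof}
Suppose that no farthest point lies in $B$, and let $t$ be a farthest point. We direct all walks toward $s$. Near $t$, the function $d(s,\cdot)$ is the minimum of $X_\gamma+Y_\gamma$ over the classes optimal at $t$. Moving $t$ to the right does not increase it, so some optimal $x$-walk starts to the right. Likewise, one starts to the left. These two walks are simple paths with the same ends, so both initial directions lie on a cycle. The same holds for $y$, and hence a neighborhood of $t$ maps into both cores.

Moreover, $d(s,t)>|st|$, since otherwise moving $t$ away from $s$ would increase the distance. By Lemma~\ref{l:corner}(a), $t$ is not a limit of points aligned with $\sigma$. It remains to show that if a component $Z$ of the set of farthest points lies in the interior of a face, then that face is inner.

A neighborhood of $Z$ maps into the cores and avoids the branching nodes. Thus $\pi_y(Z)$ is an arc of the core on which $y$ is monotone. Let $z$ be the point of the core nearest to $\pi_y(s)$. An optimal $y$-walk from $Z$ stays in the core exactly until it reaches $z$. In particular, $z\notin\pi_y(Z)$ by the first paragraph.

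At a highest point of $Z$, the piecewise linear function $d(s,\cdot)$ strictly decreases in the directions $(1,1)$ and $(-1,1)$. So one optimal class there starts right and up, and another starts left and up. These classes differ, and hence so do their $y$-walks, which must separate at a branching node before they reach $z$. Let $N$ be the first branching node met when the core is followed upward from $\pi_y(Z)$. It precedes $z$, so every optimal $y$-walk that starts upward from $Z$ follows the core to $N$. Define $S$, $E$, and $W$ in the same way for the other three directions.

Lift $Z$ and these four chords to the universal cover of $\calP$, in which each lifted chord separates. Let the \emph{far side} of a lifted chord consist of the chord and everything it separates from the lift of $Z$. The class starting right and up ends in the far sides of $N$ and $E$, and not in those of $S$ and $W$. Using also a lowest point of $Z$, we have such a class for each of the four diagonal directions. Hence the far sides of $N$ and $E$ intersect, and neither contains the other. The far sides of two disjoint chords are disjoint or nested, so the lifts of $N$ and $E$ meet. So do those of $E$ and $S$, of $S$ and $W$, and of $W$ and $N$.

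The four chords therefore contain the boundary of a rectangle. This boundary is contractible in $\calP$, so the rectangle lies in $\calP$. Its images are the arcs from $W$ to $E$ and from $S$ to $N$ through the images of $Z$, so it contains $Z$. The face containing $Z$ lies in this rectangle and is inner.
\end{proof}

\section{Exploiting Planarity}\label{sec:planar}

Throughout this section, $\sigma$ is a cell other than a point. We study the functions $f_i$ of its corners on $\Omega_\sigma$. Their linear pieces have gradients $(\pm1,\pm1)$, so two pieces meet along an axis-parallel or diagonal segment.

\subsection{Distance Maps and Geodesic Ellipses}

Call a convex polygon \emph{standard} if all its sides are axis-parallel or diagonal. A \emph{ridge} of $f_i$ is a diagonal segment along which $f_i$ is constant and from which it decreases on both sides. Since $f_i$ has no local minimum other than $c_i$, every diagonal segment between two different pieces is a ridge.

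\begin{lemma}\label{l:map}
For each corner $c_i$, in $\tO(h)$ time we can decompose $\Omega_\sigma$ into $O(h)$ standard polygons on each of which $f_i$ is linear, and whose diagonal sides are ridges of $f_i$.
\end{lemma}
\begin{proof}
Let $V$ consist of the vertices of $\Omega_\sigma$ and the breakpoints of $f_i$ along $\bd\Omega_\sigma$. By Lemma~\ref{l:pair}, $V$ has $O(h)$ points and can be found in $\tO(h)$ time. From each $z\in V$, draw horizontal segments through the interior of $\Omega_\sigma$ for as long as $f_i$ increases at unit rate. We find the cell where such a \emph{window} ends by binary search with Fact~\ref{f:query}, and its endpoint by Lemma~\ref{l:pair}. Vertical extensions from $V$ and from the window endpoints then give $O(h)$ rectangles, and $f_i$ is linear along the top and the bottom of each.

Suppose that $f_i$, restricted to a vertical line, has a local minimum at an interior point $t$ of $\Omega_\sigma$. A taut shortest path from $t$ to $c_i$ must start horizontally. Since $c_i$ is not interior to $\Omega_\sigma$, the path continues straight to a point $z\in\bd\Omega_\sigma$. If $z\notin V$, then $f_i$ has slope $\pm1$ along a vertical side at $z$, and shifting $tz$ vertically shows that $t$ is not a local minimum. So $t$ lies on a window.

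Hence, in a rectangle with $y$-range $[y_1,y_2]$,
\[ f_i(x,y)=\min\{f_i(x,y_1)+y-y_1,\ f_i(x,y_2)+y_2-y\}. \]
This splits the rectangle into at most two polygons of the required kind.
\end{proof}

\begin{lemma}\label{l:ridge}
Let $ab$ be a segment contained in a ridge of $f_i$. For every $q\in\calP$, the maximum of $d(q,\cdot)$ on $ab$ is attained at $a$ or $b$.
\end{lemma}
\begin{proof}
Put $\psi=d(q,\cdot)-f_i$, and suppose that $\psi(m)>\max\{\psi(a),\psi(b)\}$ for some $m\in ab$. Let $C$ be the closed curve formed by two shortest paths from $m$ to $c_i$ that leave the ridge on opposite sides. Let $C'$ be formed by $ab$ and shortest paths from $a$ and $b$ to $q$.

The function $\psi$ does not decrease along a shortest path toward $c_i$, and does not increase along one toward $q$. So $C$ avoids the two paths to $q$. Also, $C$ meets $ab$ only at $m$, because $f_i<f_i(m)$ elsewhere on $C$. Thus two closed curves in the plane meet exactly once and cross there, which is impossible.
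\end{proof}

We will search for pairs of polygons as follows. Take two families of $O(h)$ standard polygons, each polygon carrying a linear function whose gradient belongs to a set of constant size. Call a pair $(T,T')$, one polygon from each family, \emph{feasible} if the two functions sum to a given value $\rho$ somewhere in $T\cap T'$. We may also ask for a sum of at least $\rho$.

Once the two gradients are fixed, feasibility is the solvability of a linear system in $(x,y)$ with a fixed matrix, in which each right-hand side is a number depending on $T$ plus a number depending on $T'$. Fourier--Motzkin elimination turns this into $O(1)$ inequalities of the form $a_j(T)\le b_j(T')$. By Fact~\ref{f:range}, such a \emph{pair search} detects a feasible pair in $\tO(h)$ time and reports all $k$ of them in $\tO(h+k)$ time.

\begin{lemma}\label{l:ellipse}
Let $c_i,c_k$ be corners. For all but finitely many $\rho$, the set $\{t\in\Omega_\sigma: f_i(t)+f_k(t)\ge\rho\}$ can be decomposed in $\tO(h)$ time into $O(h)$ standard polygons on each of which $f_k$ is linear.
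\end{lemma}
\begin{proof}
Take the two decompositions of Lemma~\ref{l:map}. We exclude the values of $f_i+f_k$ at the vertices of their overlay, which we do not construct. Along an axis-parallel side of a polygon, one function has slope $\pm1$ and the other is $1$-Lipschitz, so their sum is monotone. Along a diagonal side, one function is constant and the other is quasiconvex by Lemma~\ref{l:ridge}. So the curve $f_i+f_k=\rho$ meets every side at most twice.

If the curve meets $T\cap T'$, then it meets it on a side of $T$ or $T'$, and each such point serves $O(1)$ pairs. There are thus $O(h)$ feasible pairs, and a pair search finds them. Each contributes at most one segment to the curve, and this segment is axis-parallel or diagonal. Cut the polygons of $f_k$ along these segments, split the parts into trapezoids by vertical cuts, and keep those on which the sum is at least $\rho$.
\end{proof}

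\subsection{Paths to the Corners}

Now let $\sigma$ be two-dimensional. A shortest path from $t\in\Omega_\sigma$ to a corner $c_i$ can be made to avoid the interior of $\sigma$, by following $\bd\sigma$ from the first point of contact. Indeed, every point of $\bd\sigma$ has a monotone path to $c_i$ along $\bd\sigma$, except for the interior points of the slanted chain opposite to $c_i$. That chain lies on $\bd\calP$, so the first contact is not at one of these points.

Part (a) below is the usual Monge property. Part (b) adapts the uniqueness of the vertex of a Voronoi diagram of three sites on a face of a planar graph (see~\cite{GKMSW}) to the $L_1$ metric, where ties can occupy whole regions.

\begin{lemma}\label{l:cross}
Let $t,t'\in\Omega_\sigma$ be distinct, and put $\delta_i=f_i(t)-f_i(t')$ for each corner $c_i$.
\begin{enumerate}
\item[(a)] If $\sigma$ has four corners, then $\min\{\delta_0,\delta_2\}\le\max\{\delta_1,\delta_3\}$ and $\min\{\delta_1,\delta_3\}\le\max\{\delta_0,\delta_2\}$.
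\item[(b)] Let $t,t'$ be interior to $\Omega_\sigma$, and let $\delta_i$ have the same value for three corners. Suppose that, near each of $t$ and $t'$, the three functions $f_i$ are linear and their gradients are not all equal. Then some two of the three functions have equal gradients at $t$ and also equal gradients at $t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Join $t'$ to $c_0,c_2$ and $t$ to $c_1,c_3$ by shortest paths avoiding the interior of $\sigma$. The corners alternate, so a path from $t'$ to some $c_i$ meets a path from $t$ to some $c_k$. Exchanging their tails gives $f_i(t)+f_k(t')\le f_i(t')+f_k(t)$, that is, $\delta_i\le\delta_k$. The second inequality is symmetric.

(b) Join both points to the three corners by shortest paths avoiding the interior of $\sigma$, each path to $c_i$ starting in the direction $-\nabla f_i$. Join an interior point of $\sigma$ to the three corners by segments, and extend the paths to the midpoints of these segments. This is a drawing of $K_{3,3}$. By Fact~\ref{f:k33}, a path from $t$ to $c_i$ meets a path from $t'$ to $c_k$ at some point $z$, with $i\ne k$. Since $\delta_i=\delta_k$, exchanging their tails gives two shortest paths.

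If $z=t$, then the common value of the $\delta$'s is $-d(t,t')$. All three functions then decrease at unit rate along the path from $t'$ to $t$, which starts diagonally. So their gradients at $t'$ agree, contrary to assumption. Hence $z\neq t$, and likewise $z\ne t'$. It follows that $f_k$ decreases at unit rate from $t$ in the direction $-\nabla f_i(t)$, so $\nabla f_k(t)=\nabla f_i(t)$. The same argument applies at $t'$.
\end{proof}

\section{Improved Algorithms}\label{sec:alg}

We assume that $\calD$, $\Omega$, and the data structures of Lemma~\ref{l:pair} have been built.

\subsection{Computing the Geodesic Diameter}

Cut $\bd\calP$ at all points lying on chords through vertices. This gives $O(n)$ segments, which we call \emph{pieces}. The images of a piece $e$ have no node in their interiors, so $e$ bounds one trapezoid of the vertical decomposition of $\calP$ and one of the horizontal decomposition. The intersection $\sigma_e$ of these trapezoids with the bounding box of $e$ is a cell. Its corners are the endpoints of $e$ and at most one more point.

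A \emph{source} is a cell of $\Omega$, a cell of a door, or a piece. The cell $\sigma$ of a source $A$ is $A$ itself in the first two cases and $\sigma_A$ in the third. Put
\[ \mu(A)=\max\{d(s,t): s\in A,\ t\in\Omega_\sigma\}, \]
with $\mu(A)=-\infty$ if $\Omega_\sigma$ is empty. The $O(n+h^2)$ sources cover $B\cup\Omega$.

\begin{lemma}\label{l:source}
For any source $A$ and any $\lambda$, we can decide whether $\mu(A)>\lambda$ in $\tO(h)$ time.
\end{lemma}
\begin{proof}
We first use~\eqref{eq:min} to evaluate $R_A(t)=\max_{s\in A}d(s,t)$ for $t\in\Omega_\sigma$.

Let $A=[0,a]\times[0,b]$ be a rectangle. The sums $d_0+d_2$ and $d_1+d_3$ do not depend on $s\in A$. The linear equations $d_0=d_2$ and $d_1=d_3$ give $4x=2a+(f_1-f_0)+(f_2-f_3)\in[0,4a]$, and similarly $y\in[0,b]$. Their solution thus lies in $A$, and
\begin{equation}\label{eq:rect}
 R_A=\tfrac12\bigl(a+b+\min\{f_0+f_2,\ f_1+f_3\}\bigr).
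\end{equation}

Let $A=pq$ be a segment, and write $f_p=d(p,\cdot)$ and $L=|pq|$. Suppose that $\sigma$ has a third corner $r$, and name the endpoints so that $\kappa=(|qr|-|pr|)/L\ge0$. With $\theta=|ps|$,
\[ d(s,t)=\min\{f_p+\theta,\ f_r+|pr|+\kappa\theta,\ f_q+L-\theta\}. \]
The first two terms are nondecreasing in $\theta$. By the triangle inequality and $|pr|+|qr|=L$, each equals the third for some $\theta\in[0,L]$. The maximum over $\theta$ is the smaller of these two common values:
\begin{equation}\label{eq:seg}
 R_A=\min\Bigl\{\frac{L+f_p+f_q}{2},\ \frac{|qr|+f_r+\kappa f_q}{1+\kappa}\Bigr\}.
\end{equation}
Without a third corner, only the first term is present.

We test whether $R_A\ge\lambda+\eta$ somewhere on $\Omega_\sigma$, where $\eta>0$ is a symbolic infinitesimal. This avoids the exceptional values of Lemma~\ref{l:ellipse}. For~\eqref{eq:rect}, apply that lemma to both sums and test the two results for intersection by a pair search. For~\eqref{eq:seg}, apply it to $f_p+f_q$, obtaining polygons on which $f_q$ is linear. If $r$ is absent, we only check that there is such a polygon. Otherwise, we run a pair search between these polygons, carrying $\kappa f_q$, and the polygons of Lemma~\ref{l:map} carrying $f_r$.
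\end{proof}

We turn to pairs of boundary points. The next lemma uses range searching to select the best of a few portals, an idea of Cabello and Knauer~\cite{CK}.

\begin{lemma}\label{l:bquery}
After $\tO(n)$ further preprocessing time, for any $t\in\calP$ we can find in $\tO(h)$ time the endpoint of a piece that is farthest from $t$, and a list of $O(h)$ pieces that includes every piece on which $d(t,\cdot)$ is concave but not linear.
\end{lemma}
\begin{proof}
We spend $\tO(1)$ time on each outer face $\varphi$. Let $w_1,w_2,\dots$ be the endpoints of its doors, the breakpoints of $d(t,\cdot)$ on its doors, and $t$ itself if $t\in\varphi$. By Lemma~\ref{l:pair}, there are $O(1)$ such sites, and we can find them in $O(\log n)$ time. Let $d_\varphi$ be the geodesic distance within $\varphi$. Since $d(t,\cdot)$ has slopes $\pm1$ along the doors,
\[ d(t,s)=\min_k\bigl(d(t,w_k)+d_\varphi(w_k,s)\bigr)\qquad\text{for } s\in\varphi. \]

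Label $s$ by the least $k$ attaining the minimum. All points of a shortest path in $\varphi$ from $s$ to $w_k$ then have label $k$, so each label occupies a path-connected set. Two labels therefore cannot alternate along $\bd\varphi$, and only $O(1)$ pieces on $\bd\varphi$ have differently labeled endpoints. We list these pieces.

Lemma~\ref{l:class} also holds for $\varphi$, whose chord graphs are trees. So $d_\varphi$ is the sum of two tree distances, and $d_\varphi(w_k,\cdot)$ is convex on every segment in $\varphi$. On an unlisted piece, $d(t,\cdot)$ is thus bounded above by a convex function that agrees with it at both ends. If it is concave there, it is linear.

It remains to describe the data structure. Make the images of all piece endpoints on $\bd\varphi$ nodes of the two trees. Take a centroid decomposition of each tree, and number the nodes so that every component is an interval. For any point $w$ of the tree, the nodes then split into $O(\log n)$ intervals. On each, the distance from $w$ to a node $z$ is a constant plus the distance from $z$ to its centroid at one fixed level.

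Choose such an interval for each site, each tree, and each of the two ends of a piece. There are $\tO(1)$ choices. For a fixed choice, each term in the above minimum is a constant plus a number that depends only on the endpoint and the chosen levels. So the condition that the ends of a piece lie in the chosen intervals and have labels $k$ and $k'$ is a box in fixed dimension. We build the structures of Fact~\ref{f:range} in advance for every choice of levels and labels. Reporting queries with $k\ne k'$ give the list, and maximum queries give the farthest endpoint.
\end{proof}

\begin{lemma}\label{l:BB}
The maximum of $d$ on $B\times B$ can be computed in $\tO(nh)$ time.
\end{lemma}
\begin{proof}
Lemma~\ref{l:pair} handles the $O(nh)$ pairs formed by a cell of a door and a piece or another cell of a door. For pairs of pieces, run the query of Lemma~\ref{l:bquery} from the endpoints and the midpoint of every piece $e$. For each listed piece $e'$, maximize $d$ on $e\times e'\subset\sigma_e\times\sigma_{e'}$ by Lemma~\ref{l:pair}. The queries also give the largest distance between two endpoints. So it suffices to show that, for a pair $e,e'$ not examined in either order, the maximum is attained at endpoints.

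If the images of $e$ and $e'$ overlap in one of the chord graphs, then both pieces lie in one trapezoid, and $d(s,t)=|st|$ is convex on $e\times e'$. Otherwise, since their images have no interior nodes, every $X_\gamma+Y_\gamma$ is linear on $e\times e'$, and $d$ is concave there. Let $a,b$ be the endpoints of $e$, and let $m'$ be the midpoint of $e'$. As the pair was not examined, $d$ is linear on $e\times\{m'\}$, on $\{a\}\times e'$, and on $\{b\}\times e'$. A class that is optimal at the center of $e\times e'$ is then optimal on the first of these segments, hence on the other two, and by concavity everywhere. So $d$ is linear on $e\times e'$.
\end{proof}

\begin{theorem}\label{t:diam}
The $L_1$ geodesic diameter of $\calP$ can be computed in $O((nh+h^3)\log^{O(1)}n)$ expected time.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:far}, some pair realizing the diameter has a point $s\in B\cup\Omega$. Choose $s\in B$ if possible, and let $A$ be a source containing $s$. If $s$ has a farthest point in $B$, then $s\in B$ by our choice, and Lemma~\ref{l:BB} finds the diameter. Otherwise, Lemma~\ref{l:far} shows that the diameter is $\mu(A)$.

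Since $\Omega_\sigma$ is a union of $O(h^2)$ cells, Lemma~\ref{l:pair} computes any single value $\mu(A)$ in $\tO(h^2)$ time. By Lemma~\ref{l:source} and Fact~\ref{f:random}, the maximum over all sources takes $\tO((n+h^2)h)$ expected time.
\end{proof}

\subsection{Computing the Geodesic Center}

Fix $\sigma\in\calD$ and a number $\lambda$, and let $U=\{s\in\sigma:R(s)\ge\lambda\}$. We want to decide whether $U=\sigma$. To this end, we construct two families $\calF_1$ and $\calF_2$ of closed convex polygons, each of which meets $\sigma$ in a subset of $U$.

For $s$ we use the coordinates $u=x+y$ and $v=y-x$. On $\sigma$ we have
\[ d_0=u+F_0(t),\quad d_1=v+F_1(t),\quad d_2=-u+F_2(t),\quad d_3=-v+F_3(t), \]
where $F_i$ is $f_i$ plus a constant. We extend each $d_i$ to all $s$ in the plane by these formulas. Index $i$ is \emph{tight} at $(s,t)$ if $d_i(s,t)$ is smallest among the four values. Indices are taken modulo $4$.

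Merging adjacent polygons of Lemma~\ref{l:map} that carry the same function gives a subdivision $\calM_i$ of $\Omega_\sigma$ of size $O(h)$. Its vertices are the points where its edges bend or meet. We overlay the maps $\calM_i$ and triangulate the result, obtaining $O(h^2)$ triangles on each of which all the functions $f_i$ are linear.

\paragraph{Opposite corners.}
If $c_0$ and $c_2$ are corners, define for each triangle $\Delta$
\[ M^{02}_\Delta=\{s:\ \lambda\le d_0(s,t)=d_2(s,t)\le\min\{d_1(s,t),d_3(s,t)\}\text{ for some }t\in\Delta\}. \]
This is a convex polygon of constant size. If $c_1$ or $c_3$ is not a corner, we truncate it at $|v|=C$ for one sufficiently large $C$. Define $M^{13}_\Delta$ symmetrically. Let $\calF_1$ consist of those polygons that have nonempty interior, except that we omit $M^{13}_\Delta$ if all pairs $(s,t)$ defining it have four tight indices. An omitted polygon is contained in $M^{02}_\Delta$.

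The proof of the next lemma ends with the charging argument used for polygonal pseudodisks~\cite[Chapter~13]{BCKO}.

\begin{lemma}\label{l:union}
The union of any $k$ members of $\calF_1$ has $O(k)$ vertices.
\end{lemma}
\begin{proof}
First consider members $M^{02}_\Delta$ and $M^{13}_{\Delta'}$. The pairs $(s,t')$ defining the latter form a convex set, and some of them have $F_1(t')+F_3(t')<F_0(t')+F_2(t')$. For such a $t'$, a suitable $s$ satisfies $d_1=d_3<\min\{d_0,d_2\}$. By convexity, the points $s$ that satisfy this for some $t'$ are dense in $M^{13}_{\Delta'}$. By Lemma~\ref{l:cross}(a), none of them lies in $M^{02}_\Delta$. So polygons of different types have disjoint interiors, and their edges do not cross. By symmetry, it suffices to treat the polygons $M_\Delta=M^{02}_\Delta$.

We regard $v$ as the vertical direction. For $j\in\{1,3\}$, let $\Phi_j(t)$ be the point $s$ where $d_0=d_2=d_j$. Both points have $u=(F_2-F_0)/2$, and
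\[ v(\Phi_1)=\tfrac12(F_0+F_2)-F_1,\qquad v(\Phi_3)=F_3-\tfrac12(F_0+F_2). \]
The polygon $M_\Delta$ is a union of vertical segments with lower end $\Phi_1(t)$ and upper end $\Phi_3(t)$. If $c_j$ is not a corner, the corresponding ends all lie on a truncating line instead. As $M_\Delta$ has nonempty interior, $f_0-f_2$ is not constant on $\Delta$. Lemma~\ref{l:cross}(b) therefore yields the following.
\begin{quote}
$(*)$ If $\Phi_j(t)=\Phi_j(t')$ for interior points $t,t'$ of different triangles $\Delta,\Delta'$ that define members, then $\Phi_j(\Delta)$ and $\Phi_j(\Delta')$ lie on a common line.
\end{quote}
Indeed, for two indices $i,l\in\{0,2,j\}$, the difference $F_i-F_l$ has the same constant value on both triangles, and the line is given by $d_i=d_l$.

\emph{No two upper edges cross, and no two lower edges cross.} Here a crossing is a transversal intersection interior to both edges. An upper edge not on a truncating line is the image under $\Phi_3$ of a segment in its triangle. If two such edges crossed, the images would still cross after we moved the two segments slightly into the interiors of their triangles. This contradicts $(*)$. Lower edges are symmetric.

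\emph{For all but finitely many $u_0$, the section of one polygon by the line $u=u_0$ does not lie in the relative interior of the section of another.} This is clear if $c_1$ or $c_3$ is not a corner. Otherwise, let $u_0$ differ from the values of $(F_2-F_0)/2$ at all triangle vertices, and suppose that the section of $M_{\Delta'}$ lies inside that of $M_\Delta$. Then there are $t_1,t_2\in\Delta$ and $t'\in\Delta'$, all with $(F_2-F_0)/2=u_0$, such that $\Phi_1(t_1)$ is strictly below $\Phi_1(t')$ and $\Phi_3(t_2)$ is strictly above $\Phi_3(t')$. By the choice of $u_0$, we may take all three points interior to their triangles.

Move $t$ along the segment from $t_1$ to $t_2$. If $\Phi_1(t)$ reached $\Phi_1(t')$, then $(*)$ would place $\Phi_1(\Delta)$ on the line $u=u_0$, although $f_0-f_2$ is not constant on $\Delta$. So $\Phi_1(t_2)$ is also strictly below $\Phi_1(t')$. The differences $\delta_i=f_i(t_2)-f_i(t')$ then satisfy $\min\{\delta_1,\delta_3\}>\delta_0=\delta_2$, contradicting Lemma~\ref{l:cross}(a).

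Now split each polygon into $O(1)$ trapezoids by vertical lines. Consider a crossing $z$ of two trapezoid edges on the boundary of the union. We claim that, on one of these edges, all points strictly between $z$ and one endpoint are interior to the union. There are two cases.

Suppose that a vertical edge crosses the upper or lower edge of a trapezoid $T'$. By the second property and continuity, it cannot extend beyond the opposite edge of $T'$. So it ends in $T'$, and the claim holds.

Otherwise, the upper edge of a trapezoid $T$ crosses the lower edge of a trapezoid $T'$. Follow both from $z$ in the direction in which the former is higher. If the $u$-range of $T$ ends no later than that of $T'$, then the upper edge of $T$ stays inside $T'$ until it ends, since it cannot cross the upper edge of $T'$. If not, the lower edge of $T'$ stays inside $T$ for the same reason.

By the claim, each edge is charged for at most two crossings. Every other vertex of the union is a vertex of a trapezoid.
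\end{proof}

\paragraph{Adjacent corners.}
In the overlay of $\calM_i$ and $\calM_{i+1}$, call a face \emph{anchored} if its boundary contains a vertex of either map. Let $\mathcal{E}$ be the set, over all $i$, of the axis-parallel edges of anchored faces along which $f_i+f_{i+1}$ is constant.

We have $|\mathcal{E}|=O(h)$. Indeed, traverse a boundary cycle of a face with the face on the left. The total turn is $\pm2\pi$. At a crossing of two edges the cycle turns left by at least $\pi/4$, and at a map vertex it turns right by at most $\pi$. So a cycle that visits map vertices $k$ times contains at most $4k+8$ crossings, and only an outer cycle can have $k=0$. Finally, the $O(h)$ map vertices have bounded degree.

Call $s\in\sigma$ \emph{generic} if it lies in none of the polygons $M^{02}_\Delta,M^{13}_\Delta$ with empty interior, and the finite values $d_i(s,z)$ are distinct for each triangle vertex $z$. The other points lie on finitely many lines.

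\begin{lemma}\label{l:adjacent}
Let $s\in\sigma$ be generic, with no farthest point in $B$. Then $s$ has a farthest point $t\in\Omega_\sigma$ such that
\begin{enumerate}
\item[(i)] two opposite indices are tight at $(s,t)$, or
\item[(ii)] $t$ is a vertex of some $\calM_i$, or
\item[(iii)] two indices $i,i+1$ are tight at $(s,t)$, and $t$ lies on an edge of $\mathcal{E}$ defined by $\calM_i$ and $\calM_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:far}, all farthest points are interior to $\Omega_\sigma$, so they are local maxima of $\min_i d_i(s,\cdot)$. Assume that none satisfies (i) or (ii). Then at most two indices are tight at each of them. None lies on a diagonal edge of a map, since by Lemma~\ref{l:ridge} an endpoint of that edge would also be farthest. A single function $f_i$ has local maxima only at vertices and on diagonal edges of its map. So exactly two indices, which are adjacent, are tight at every farthest point.

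Let $a$ be the lexicographically largest farthest point, with tight indices $0$ and $1$, say. By genericity, $a$ is not a vertex of the overlay of $\calM_0$ and $\calM_1$. Nor is it interior to a face, since the minimum of two linear functions would then be constant on a segment through $a$. So $a$ is interior to an axis-parallel edge $e$ of the overlay, along which $f_0$ and $f_1$ have opposite slopes. We show that $e\in\mathcal{E}$.

Suppose not. Then all vertices of each face adjacent to $e$ are crossings of an edge of $\calM_0$ with an edge of $\calM_1$. Such a face is convex, and its sides belong alternately to the two maps, each side to only one. Exchange the two functions and apply a symmetry of the coordinate axes, if needed, so that $e$ is a horizontal edge of $\calM_0$ and $\nabla f_1=(-1,-1)$ near $a$. Moving down from $a$ increases $f_1$, so it must decrease $f_0$. Hence $\nabla f_0=(1,1)$ on the face $\Pi$ below $e$.

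Diagonal edges are ridges. So a diagonal side of $\Pi$ faces northeast if it belongs to $\calM_0$, and southwest if it belongs to $\calM_1$. Going clockwise from the top side $e$, convexity and alternation now force a vertical right side in $\calM_1$, followed by a horizontal bottom side in $\calM_0$.

Move from $a$ in the direction $(1,-1)$ until reaching a point $b\in\bd\Pi$. Both $d_0$ and $d_1$ remain equal to $R(s)$. No other $d_i$ can drop to this value, since that would give a farthest point with three tight indices. So $b$ is a farthest point with tight indices $0$ and $1$. By genericity, it is interior to the right side or the bottom side of $\Pi$. Across the right side, the $x$-derivative of $f_1$ becomes $+1$, so both functions increase to the right of $b$. Across the bottom side, the $y$-derivative of $f_0$ becomes $-1$, so both increase below $b$. In either case $b$ is not a local maximum, a contradiction.
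\end{proof}

For $t\in\Omega_\sigma$, the points $s$ with $\min_i d_i(s,t)\ge\lambda$ form the possibly empty or unbounded rectangle
\[ K(t)=[\lambda-F_0(t),\,F_2(t)-\lambda]\times[\lambda-F_1(t),\,F_3(t)-\lambda] \]
in the coordinates $(u,v)$. By~\eqref{eq:min}, $K(t)\cap\sigma\subset U$. Along an edge of $\mathcal{E}$, the other two functions may have many breakpoints. The next lemma shows that a constant number of polygons suffices all the same.

\begin{lemma}\label{l:five}
Let $e\in\mathcal{E}$ be defined by $\calM_i$ and $\calM_{i+1}$. In $O(h)$ time we can compute at most five convex polygons of constant size, contained in $\bigcup_{t\in e}K(t)$, that cover every $s$ for which $i$ and $i+1$ are tight with value at least $\lambda$ at some $t\in e$.
\end{lemma}
\begin{proof}
Let $i=0$, and parametrize $e$ by length $\theta$ so that $F_0$ has slope $1$ and $F_1$ has slope $-1$. Then $K(\theta)=k(\theta)+[0,G(\theta)]\times[0,H(\theta)]$, where
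\[ k(\theta)=k(0)+(-\theta,\theta),\qquad G=F_0+F_2-2\lambda,\qquad H=F_1+F_3-2\lambda. \]
Since $F_2$ and $F_3$ are $1$-Lipschitz or identically $+\infty$, the function $G$ is nondecreasing and $H$ is nonincreasing. Let $[\theta_1,\theta_2]$ be the interval on which both are nonnegative. If it is empty, no polygon is needed. Otherwise, let $\min\{G,H\}$ attain its maximum $m\in[0,\infty]$ at $\theta^*$. We read these values off the overlay in $O(h)$ time. Take $K(\theta_1)$, $K(\theta^*)$, $K(\theta_2)$, and
\begin{align*}
 Q_1&=\{k(\theta)+(0,b):\ \theta_1\le\theta\le\theta^*,\ 0\le b\le m\},\\
 Q_2&=\{k(\theta)+(b,0):\ \theta^*\le\theta\le\theta_2,\ 0\le b\le m\}.
\end{align*}
By monotonicity, $H\ge m$ up to $\theta^*$ and $G\ge m$ from $\theta^*$ on. So $Q_1$ and $Q_2$ lie in $\bigcup_\theta K(\theta)$.

Suppose that $0$ and $1$ are tight at $(s,\theta)$ with value $\lambda+r$, where $r\ge0$. Then $s=k(\theta)+(r,r)$ and $2r\le\min\{G(\theta),H(\theta)\}\le m$, so $\theta\in[\theta_1,\theta_2]$. By the Lipschitz property, $s\in K(\theta')$ for every parameter $\theta'$ of $e$ in $I=[\theta-r,\theta+r]$. We are done if $I$ contains $\theta_1$, $\theta^*$, or $\theta_2$. Otherwise, either $I\subset[\theta_1,\theta^*]$ and $s=k(\theta-r)+(0,2r)\in Q_1$, or $I\subset[\theta^*,\theta_2]$ and $s=k(\theta+r)+(2r,0)\in Q_2$.
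\end{proof}

\paragraph{The algorithm.}
We now combine the two cases into a test for one cell.

\begin{lemma}\label{l:decide}
For any $\sigma\in\calD$ and any $\lambda$, we can decide whether $\min_{s\in\sigma}R(s)<\lambda$ in $O(n^2\log^2n)$ time.
\end{lemma}
\begin{proof}
For a cell $\tau$, put $R_\tau(s)=\max_{t\in\tau}d(s,t)$. By Lemma~\ref{l:pair}, this function has $O(1)$ linear pieces on $\sigma$. Let $\calF_2$ consist of the following $O(n)$ convex polygons of constant size, clipped to $\sigma$:
\begin{itemize}
\item for each $\tau\in\calD$ in an outer face, $O(1)$ polygons whose union is $\{s\in\sigma:R_\tau(s)\ge\lambda\}$;
\item the rectangle $K(t)$ for each vertex $t$ of each $\calM_i$;
\item the polygons of Lemma~\ref{l:five} for each $e\in\mathcal{E}$.
\end{itemize}
Every member of $\calF_1\cup\calF_2$ meets $\sigma$ in a subset of $U$. Conversely, let $s\in U$ be generic. If it has a farthest point in $B$, then a polygon of the first kind covers it. Otherwise, the three cases of Lemma~\ref{l:adjacent} place it in a member of $\calF_1$, a polygon of the second kind, or one of the third kind, respectively. The polygons are closed and the generic points are dense in $\sigma$. Hence $U=\sigma$ if and only if $\calF_1\cup\calF_2$ covers $\sigma$.

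We compute the union of $\calF_1$ by divide and conquer, merging by plane sweep. Each crossing found in a merge is a vertex of the merged union, so by Lemma~\ref{l:union} this takes $O(h^2\log^2n)$ time. The union of $\calF_2$ has $O(n^2)$ edges and is obtained in $O(n^2\log n)$ time from the arrangement of its members. We then split the complement of each union in $\sigma$ into $O(n^2)$ trapezoids. The cell is not covered exactly when two of these trapezoids have overlapping interiors. A sweep that stops at the first overlap decides this in $O(n^2\log n)$ time.
\end{proof}

\begin{theorem}\label{t:center}
An $L_1$ geodesic center of $\calP$ can be computed in $O((n^3+n^2h^2)\log^2n)$ expected time.
\end{theorem}
\begin{proof}
Let $m=O(n+h^2)$ be the number of cells of $\calD$. As in~\cite{Bae}, we can minimize $R$ over one cell by finding a lowest point on the upper envelope of the functions $R_\tau$ for $\tau\in\calD$. By Lemma~\ref{l:pair} and Fact~\ref{f:env}, this takes $O(m^2\alpha(m))$ time. By Lemma~\ref{l:decide} and Fact~\ref{f:random}, the best cell and a center in it are found in $O(mn^2\log^2n+m^2\alpha(m)\log m)$ expected time. Since $m=O(n^2)$, the first term dominates.
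\end{proof}

\section{Conclusions}

We have shown that the $L_1$ geodesic diameter of a polygonal domain can be computed in near-cubic expected time and a center in near-quartic expected time, with better bounds when there are few holes. For a constant number of holes, the diameter bound is near-linear. Randomness enters only through Fact~\ref{f:random}, and we leave deterministic versions of these bounds open. Two further questions are whether the term $h^3$ can be removed from Theorem~\ref{t:diam}, and whether a center can be found in near-linear time when $h$ is constant.

\end{document}
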